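\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Ci}{C^{\infty}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}
\title{Finite correspondences encoded in the homomorphisms\\ of Lie algebras of Lie algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
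\maketitle

\begin{abstract}
We describe all Lie algebra homomorphisms $\Gamma(A)\to\Gamma(B)$, where $A\to M$ is a Lie algebroid with nowhere zero anchor and $B\to N$ is any Lie algebroid. No continuity, locality, surjectivity or relation between the dimensions is assumed. Each homomorphism is a differential operator of bounded order along a unique finite branched correspondence $Z\subset N\times M$, and homomorphisms are in bijection with the multivalued Lie algebroid comorphisms so obtained. The main step is a preparation theorem: even where its sheets collide, $Z$ satisfies monic polynomial equations with coefficients smooth on $N$. It follows that every action of the Lie algebra of vector fields of $M$ on a manifold generates a locally finitely generated singular foliation. Away from the collisions we prove that the sheets are smooth. Finally, we specialize to Atiyah algebroids, whose Lie algebras act on closed manifolds of dimension less than $2\dim M$ only through bundles associated with covers of principal prolongations.
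\end{abstract}

\noindent{\bf MSC 2020}: 17B66, 17B40, 58H05 (primary), 58A32, 53D17, 57S05, 13F45 (secondary)

\section{Introduction}

Lie algebroids were defined by J.~Pradines in 1967. Their basic example had appeared ten years before in the work of M.~F.~Atiyah \cite{At}: it is the vector bundle $TP/G$ of a principal $G$-bundle $P\to M$, whose sections are the invariant vector fields of $P$. The sections of any Lie algebroid $A\to M$ form a Lie algebra $\Gamma(A)$, which for $A=TM$ is the Lie algebra $\fX(M)$ of vector fields. The arrows between Lie algebroids that act on these Lie algebras are the {\it comorphisms} of P.~Higgins and K.~Mackenzie \cite{HM}. A comorphism from $A\to M$ to $B\to N$ consists of a smooth map $\varphi:N\to M$ and a bundle map $\psi:\varphi^*A\to B$, and the homomorphism $\Gamma(A)\to\Gamma(B)$ it induces is $a\mapsto\psi(a\circ\varphi)$.

Geometry and field theory supply homomorphisms of two further kinds. A vector field lifts to a tensor bundle, and an infinitesimal gauge transformation acts on the bundle of connections, by formulas that involve {\it jets}. A vector field also acts on the space $M^k$ of positions of $k$ particles, by a formula that involves {\it several points} of $M$. These points can collide, and they need not be functions on $N$ that can be labeled smoothly, see Section~\ref{sec:comor}.\medskip

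We prove here that {\it these constructions, properly combined, account for all homomorphisms}. The graph of $\varphi$ must be replaced by a {\it finite correspondence}: a closed set $Z\subset N\times M$, proper over $N$, on which local coordinates of $M$ satisfy monic polynomial equations with coefficients smooth on $N$. We write $Z(y)\subset M$ for its fiber over $y\in N$. The map $\psi$ becomes a $\Ci(N)$-linear map from jets of sections of $A$ along $Z$ to sections of $B$. If $\psi$ is compatible with anchors and brackets we call $(Z,\psi)$ a {\it finite comorphism}, and we call it {\it reduced} if no point of $Z$ is superfluous. Precise definitions are in Section 2.

We first locate every finite-codimensional subalgebra of $\Gamma(A)$ at finitely many points of $M$, Section~3, Theorem~\ref{thm:sub}. This attaches a set $Z$ to any homomorphism. We then show by a valuation argument that $Z$ is a finite correspondence, Section~4, Theorem~\ref{thm:prep}, and deduce the classification, Section~4, Theorem~\ref{thm:bij}. Smoothness of the sheets of $Z$ away from collisions is a separate problem, which we solve with Joris' theorem on functions with smooth square and cube, Section~5, Theorem~\ref{thm:unbr}. Atiyah algebroids are treated in Section~6, Theorems~\ref{thm:assoc} and~\ref{thm:compact}. With $\rho$ denoting both anchors, the main result reads as follows.

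\begin{theo}\label{thm:main}
Let $A\to M$ be a Lie algebroid such that $\rho_x\neq0$ for all $x\in M$, and let $B\to N$ be a Lie algebroid of rank $d\ge1$. Every homomorphism of real Lie algebras $\Phi:\Gamma(A)\to\Gamma(B)$ is induced by a unique reduced finite comorphism $(Z,\psi)$ of order $2d-1$, and every finite comorphism induces a homomorphism. The projection $Z\to N$ is proper and open, and
\begin{equation}\label{eq:rank}
\sum_{x\in Z(y)}\rk\rho_x\le\rk\rho_y\qquad(y\in N).
\end{equation}
On the open dense set where $\#Z(y)$ is locally constant, $\Phi$ is locally a sum of $\#Z(y)$ commuting homomorphisms, each of which is the jet prolongation $\Gamma(A)\to\Gamma(J^{2d-1}A)$ followed by an ordinary smooth comorphism.
\end{theo}

Concretely, near any point of $N$ one has $\Phi(a)=\sum_kc_kb_k$, where the $b_k$ are finitely many fixed sections of $B$ and the $c_k$ are the coefficients of the remainders in Weierstrass divisions of $a$ by fixed polynomials. In particular, the image of $\Phi$ spans a locally finitely generated $\Ci(N)$-module. The theorem reduces homomorphisms to finite-dimensional geometric data. It does not list these data, which already include all actions of the Lie algebras of the jet groups.\medskip

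The problem belongs to the program, begun by Gel'fand and Kolmogoroff, of recovering spaces from algebras. For associative algebras the dictionary covers all arrows, since every unital homomorphism $\Ci(M)\to\Ci(N)$ is a pullback. Its Lie counterpart, which starts with Pursell and Shanks \cite{PS}, has mostly concerned isomorphisms and epimorphisms: see Amemiya \cite{Am} and Grabowski \cite{Gr} (vector fields), Atkin and Grabowski \cite{AG} (symplectic manifolds), Grabowska and Grabowski \cite{GG} (the base of a Lie algebroid), and Grabowski, Kotov and Poncin \cite{GKP} (Atiyah algebroids with reductive structure group). The last paper was our starting point. Lecomte \cite{Le} and Janssens \cite{Ja} studied the homomorphisms $\fX(M)\to\Gamma(TP/G)$ that split the Atiyah sequence, in the line of the finite order theorems of Palais and Terng \cite{PT} and of Epstein and Thurston \cite{ET}. There the base map is given in advance.

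The closest results concern groups. Answering a question of Ghys \cite{Gh}, Hurtado \cite{Hu} proved that homomorphisms between diffeomorphism groups of closed manifolds are continuous and, if nontrivial, cannot lower the dimension. Chen and Mann \cite{CM} showed that each orbit of such an action is built from jets over a configuration space of $M$. They also proved, for actions of class $C^1$, that $N$ is a topological fiber bundle over $M$ with differentiable fibers if $\dim N<2\dim M$, and they singled out the problem of how the orbits are glued together in general. A smooth action of the identity component of the diffeomorphism group of a closed manifold differentiates to a homomorphism $\fX(M)\to\fX(N)$. For such actions Theorem~\ref{thm:main} describes the gluing in every dimension, and Theorem~\ref{thm:unbr} shows that for $\dim N<2\dim M$ the projection is a smooth submersion.

\section{Lie algebroids, finite correspondences, and finite comorphisms}

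This section fixes notation and defines the objects that occur in Theorem~\ref{thm:main}.

\begin{rem}
Manifolds are smooth, Hausdorff, second countable, of pure dimension and without boundary. Vector bundles are real and of finite positive rank. A homomorphism is an $\R$-linear map that preserves brackets.
\end{rem}

\subsection{Lie algebroids}

Throughout, $A\to M$ and $B\to N$ are Lie algebroids, $\cA=\Gamma(A)$, $\cB=\Gamma(B)$, $n=\dim M$ and $d=\rk B$. We write $\hat a=\rho(a)$, so that $[a,fb]=f[a,b]+\hat a(f)b$. We always assume that $A$ is {\it strongly nonsingular} \cite{GG,GKP}, that is, $\rho_x\ne0$ for every $x\in M$. The rank of $\rho_x$ may vary. Some hypothesis of this kind is needed: if anchor and bracket vanish on an open set, then $\cA$ has an infinite-dimensional abelian quotient, and hence discontinuous homomorphisms to $\cB$.

By the straightening theorem, each point of $M$ has a neighborhood with coordinates $t_1,\dots,t_n$ and a section $e$ of $A$ such that $\hat e(t_i)=1$ for all $i$. We call this an {\it adapted chart}. If $t$ is one of the $t_i$ and $f,g\in\R[T]$, then
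\begin{equation}\label{eq:witt}
[f(t)e,g(t)e]=(fg'-gf')(t)\,e.
\end{equation}

In a local trivialization of $B$ the bracket is $[b,b']=\hat b(b')-\hat b'(b)+C(b,b')$, where $C$ is pointwise bilinear and skew. If we put $E(b)v=\hat v(b)+\frac12C(v,b)$, this becomes
\begin{equation}\label{eq:E}
[b,b']=E(b')b-E(b)b'.
\end{equation}
Here $E(b)$ is a $d\times d$ matrix of smooth functions, whose value at $y$ depends linearly on the $1$-jet $j^1_yb$.

A {\it comorphism} from $A$ to $B$ is a smooth map $\varphi:N\to M$ with a bundle map $\psi:\varphi^*A\to B$ such that $T\varphi\circ\rho\circ\psi=\rho$ and such that $a\mapsto\psi(a\circ\varphi)$ is a homomorphism. Given the first condition, it suffices by the Leibniz rule to check the second on generators of the module $\cA$. The jet bundle $J^rA$ is a Lie algebroid. Its module of sections is generated by the $j^ra$, which have anchors $\hat a$ and satisfy $[j^ra,j^rb]=j^r[a,b]$.

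\subsection{Finite correspondences}

For $Z\subset N\times M$ put $Z(y)=\{x:(y,x)\in Z\}$. A closed set $Z$ is a {\it finite correspondence} if its projection to $N$ is proper and if each point of $Z$ has a neighborhood $V\times U$, with coordinates $t_1,\dots,t_n$ on $U$ and monic polynomials $P_1,\dots,P_n\in\Ci(V)[T]$, such that
\begin{equation}\label{eq:monic}
P_i(y,t_i(x))=0\quad\text{for all }(y,x)\in Z\cap(V\times U)\text{ and all }i.
\end{equation}
The sets $Z(y)$ are then finite.

Let $\cA_N$ be the $\Ci(N)$-module of smooth families $a=(a_y)_{y\in N}$ of sections of $A$, i.e. of sections of the pullback of $A$ to $N\times M$. It contains $\cA$ as the constant families. We put
$$\cN^r_Z=\{a\in\cA_N:\ j^r_xa_y=0\text{ for all }(y,x)\in Z\}.$$
The quotient $\cA_N/\cN^r_Z$ is the module of {\it $r$-jets along $Z$}. If $Z$ is the graph of a smooth map $\varphi$, this is $\Gamma(\varphi^*J^rA)$. In general it is still locally finitely generated.

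\begin{lem}\label{lem:div}
Let $Z$ be a finite correspondence and $r\ge0$. Each $y_0\in N$ has a neighborhood $V$ for which there are $a_1,\dots,a_l\in\cA$ with the following property. For every $a\in\cA_N$ there are $c_1,\dots,c_l\in\Ci(V)$ such that
$$j^r_xa_y=\sum_kc_k(y)\,j^r_xa_k\qquad(y\in V,\ x\in Z(y)).$$
\end{lem}

\begin{proof}
We use the Malgrange--Mather division theorem \cite{Ma}: if $W$ is a manifold and $P\in\Ci(W)[T]$ is monic, every $f\in\Ci(W\times\R)$ can be written as $Pq+R$, with $q$ smooth and $R\in\Ci(W)[T]$ of degree less than $\deg P$.

Cover $\{y_0\}\times Z(y_0)$ by finitely many sets $V\times U_\nu$ as in (\ref{eq:monic}), with $A$ trivial over $U_\nu$. Choose $\chi_\nu\in\Ci_c(U_\nu)$ with $\sum\chi_\nu=1$ near $Z(y_0)$. By properness we can shrink $V$ so that $\sum\chi_\nu=1$ near $Z(y)$ for all $y\in V$. It is therefore enough to treat $\chi_\nu a$. Each component $f$ of $\chi_\nu a$ in a frame $(e_j)$ can be viewed as a smooth function on $V\times\R^n$. Successive divisions give
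$$f=\sum_\alpha c_\alpha(y)\,t^\alpha+\sum_iP_i(y,t_i)^{r+1}q_i,\qquad 0\le\alpha_i<(r+1)\deg P_i.$$
Multiply this equation by a function $\chi'_\nu\in\Ci_c(U_\nu)$ equal to $1$ on $\supp\chi_\nu$. The left side does not change, and the last sum has zero $r$-jets along $Z$. Thus the sections $\chi'_\nu t^\alpha e_j$ have the required property.
\end{proof}

\subsection{Finite comorphisms}\label{sec:comor}

Let $Z$ be a finite correspondence and let $\psi:\cA_N\to\cB$ be a $\Ci(N)$-linear map that vanishes on $\cN^r_Z$. For $a\in\cA_N$ let $X_a\in\fX(N)$ be the anchor of $\psi(a)$, and define a vector field on $N\times M$ by $\xi_a(y,x)=(X_a(y),\hat a_y(x))$. We call $(Z,\psi)$ a {\it finite comorphism of order $r$} from $A$ to $B$ if, for all $a,b\in\cA_N$,
\begin{itemize}
\item[(C1)] $\xi_a$ preserves the ideal of smooth functions vanishing on $Z$;
\item[(C2)] $[\psi(a),\psi(b)]=\psi([a,b]+X_ab-X_ba)$.
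\end{itemize}
Here $[a,b]_y=[a_y,b_y]$, and $Xb$ is the derivative of the family $b$ along $X\in\fX(N)$. By (C2), the restriction of $\psi$ to $\cA$ is a homomorphism, said to be {\it induced} by $(Z,\psi)$. The finite comorphism is {\it reduced} if, for each $(y,x)\in Z$, every neighborhood of $x$ contains the support of some $a\in\cA$ with $\psi(a)(y)\neq0$. Ordinary comorphisms are the case where $r=0$ and $Z$ is the graph of a smooth map.

\begin{rem}
Locally, (C1) and (C2) are finitely many conditions, because they need only be checked on the generators of Lemma~\ref{lem:div}. Indeed, $\xi_a|_Z$ is $\Ci(N)$-linear in $a$ and is zero for $a\in\cN^r_Z$. The difference of the two sides of (C2) is skew and $\Ci(N)$-bilinear. It is zero for $b\in\cN_Z^r$ when (C1) holds: in a local frame, $b\mapsto[a,b]+X_ab$ is $\xi_a$ plus a matrix of functions, and this operator preserves $\cN^r_Z$ since $X_a$ does not depend on $x$.
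\end{rem}

The diagonal action of $\fX(M)$ on $M^k$ has $Z(x_1,\dots,x_k)=\{x_1,\dots,x_k\}$. Two examples with $A=T\R$ and $B=TN$ show that collisions can be more complicated.

First, let $N=\R\times\R^2$, with points $(s,w)$, and put
$$\Phi(f\partial)=\frac{f(s+|w|)+f(s-|w|)}2\,\partial_s+\frac{f(s+|w|)-f(s-|w|)}{2|w|}\;w\cdot\partial_w .$$
The coefficients are smooth even functions of $|w|$, hence smooth on $N$. For $w\neq0$ this is the diagonal action in the variables $s\pm|w|$, so $\Phi$ is a homomorphism. Here $Z$ is the cone $(x-s)^2=|w|^2$, which is not a finite union of smooth graphs.

Second, let $N=\R^2$, with points $(s,u)$. Put $h(u)=\exp(-e^{1/u})$ and $g(u)=h(u)/h'(u)=u^2e^{-1/u}$ for $u>0$, and extend both functions smoothly by zero. Then
$$\Phi(f\partial)=f(s)\,\partial_s+g(u)\Big(\int_0^1f'(s+\tau h(u))\,d\tau\Big)\partial_u$$
is a homomorphism, since for $u>0$ it is the diagonal action in the variables $s$ and $s+h(u)$. The set $Z(s,u)=\{s,s+h(u)\}$ has two points on one open half-plane and one point on the other. So the number of sheets need not be generically constant.

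\section{Subalgebras of finite codimension}

Let $\cS\subset\cA$ be a Lie subalgebra of finite codimension. Its {\it support} $\sigma(\cS)$ is the set of all $x\in M$ such that every neighborhood of $x$ contains the support of a section not belonging to $\cS$. The maximal subalgebras of finite codimension were found in \cite{GG}. We need the following statement about all of them.

\begin{theo}\label{thm:sub}
Let $\cS\subset\cA$ be a subalgebra of codimension at most $k$, where $1\le k<\infty$.
\begin{itemize}
\item[\rm(a)] The set $\sigma(\cS)$ is finite, and $\cS$ contains every section whose $(2k-1)$-jets vanish on $\sigma(\cS)$.
\item[\rm(b)] If $u\in\cA$ satisfies $[u,\cS]\subset\cS$, then $\hat u$ vanishes on $\sigma(\cS)$.
\end{itemize}
\end{theo}

The proof rests on two lemmata. The first passes from the Lie structure to the associative one, by identities of the kind used in \cite{Am,Gr,GG}. The second prepares a count of gaps in a graded subalgebra, in the spirit of \cite{ET}.

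\begin{lem}\label{lem:ideal}
Let $I$ be the ideal $\{f\in\Ci(M):f\cA\subset\cS\}$. For every $h\in\Ci(M)$ there is a nonzero $q\in\R[T]$ with $q(h)\in I$. If $[u,\cS]\subset\cS$, then $\hat u(I)\subset I$.
\end{lem}

\begin{proof}
The second claim follows from $\hat u(f)b=[u,fb]-f[u,b]$.

The space $\cS'=\{u\in\cS:[u,\cA]\subset\cS\}$ is the kernel of the representation of $\cS$ on $\cA/\cS$, so it has finite codimension. Suppose that $u$ and $fu$ belong to $\cS'$. Then, for all $b\in\cA$,
$$[u,fb]-[fu,b]=\hat u(f)b+\hat b(f)u\in\cS.$$
Taking $b=gu$ we get $g\hat u(f)u\in\cS$ for all $g\in\Ci(M)$. Replacing $b$ by $\hat u(f)b$ we then get $\hat u(f)^2b\in\cS$. Hence $\hat u(f)^2\in I$.

Let $(a_i)$ be a finite set of generators of the module $\cA$, and let $(h_1,\dots,h_m)$ be a closed embedding of $M$ in $\R^m$. As $\cS'$ has finite codimension, there is a nonzero polynomial $p$ such that all the sections $p(h)a_i$ and $h_jp(h)a_i$ lie in $\cS'$. Then $I$ contains $p(h)^2\sum_{i,j}\hat a_i(h_j)^2$. The sum has no zeros, by strong nonsingularity, so $p(h)^2\in I$.
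\end{proof}

Fix $x\in M$ and let $G_i=S^iT_x^*M\otimes A_x$ be the space of leading terms of sections vanishing to order $i$ at $x$. For $i,j\ge1$ the bracket induces a map $G_i\times G_j\to G_{i+j-1}$, namely
$$[fe,ge']=f\,(\partial_{\hat e}g)\,e'-g\,(\partial_{\hat e'}f)\,e,$$
where $e,e'\in A_x$ and $f,g$ are homogeneous polynomials on $T_xM$.

\begin{lem}\label{lem:graded}
If $1\le i<j$, then $[G_i,G_j]$ spans $G_{i+j-1}$.
\end{lem}

\begin{proof}
The vectors $e$ with $\hat e\ne0$ span $A_x$. Given such a vector, choose linear coordinates $(t,z)$ on $T_xM$ with $\hat e=\partial_t$. Then
$$[t^pz^\alpha e,t^qz^\beta e]=(q-p)\,t^{p+q-1}z^{\alpha+\beta}e.$$
For a monomial $\mu$ of degree $i+j-1$, write $t\mu=t^pz^\alpha\cdot t^qz^\beta$ with factors of degrees $i$ and $j$. If $p=q$, then $p\ge1$ and $q\le i<j$, so we can exchange a variable $t$ of the first factor with a variable $z$ of the second. Thus we can arrange that $p\neq q$, and then $\mu e$ is a bracket.
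\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
Let $\Sigma$ be the common zero set of $I$. By Lemma~\ref{lem:ideal}, $I$ contains functions $q_j(h_j)$, where the $h_j$ are the components of the embedding and the $q_j$ are nonzero polynomials. These functions have finitely many common zeros. Hence $\Sigma$ is finite, and some finite sum of squares of elements of $I$ vanishes exactly on $\Sigma$. It follows that $I$ contains every function that vanishes near $\Sigma$. Near $x\in\Sigma$, suitable $n$ of the $h_j$ are coordinates, and $q_j(h_j)$ is a unit times a power of $h_j-h_j(x)$. By Taylor's formula there is thus an integer $s$ such that $I$ contains all functions vanishing to order $s$ on $\Sigma$.

Let $[u,\cS]\subset\cS$ and $x\in\Sigma$. If $\hat u(x)\ne0$, then $\hat u(h_j)(x)\neq0$ for some $j$, so some iterated derivative $\hat u^l(q_j(h_j))$ is nonzero at $x$. This contradicts $\hat u(I)\subset I$. Therefore $\hat u$ vanishes on $\Sigma$. In particular, a section whose anchor is nonzero at a point of $\Sigma$ is not in $\cS$, whence $\Sigma\subset\sigma(\cS)$. The converse inclusion follows from the definition of $I$. So $\Sigma=\sigma(\cS)$, and (b) is proved.

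It remains to replace $s$ by $2k$. Fix $x\in\Sigma$ and a trivializing neighborhood $U$ with $U\cap\Sigma=\{x\}$. Let $\cF^i$ be the space of sections with compact support in $U$ that vanish to order $i$ at $x$, and let $K_i$ be the image of $\cS\cap\cF^i$ in $\cF^i/\cF^{i+1}=G_i$. The codimensions of the $K_i$ add up to at most $k$, and $K_0\ne G_0$ by (b). So $K_i\ne G_i$ for at most $k-1$ positive indices $i$.

Let $l\ge2k$. The $k$ pairs $\{i,l+1-i\}$, $1\le i\le k$, are disjoint, and each consists of two distinct positive integers. One of them therefore has $K_i=G_i$ and $K_{l+1-i}=G_{l+1-i}$, and Lemma~\ref{lem:graded} gives $K_l=G_l$. Since $\cF^s\subset\cS$, descending induction yields $\cF^{2k}\subset\cS$. Cutting off a section near each point of $\Sigma$ now gives (a).
\end{proof}

\section{Homomorphisms of Lie algebras of Lie algebroids -- the general case}

We fix a homomorphism $\Phi:\cA\to\cB$ and put $r=2d-1$. For $y\in N$, Equation (\ref{eq:E}) shows that
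$$\cS_y=\{a\in\cA:\Phi(a)(y)=0\}$$
is a subalgebra, of codimension at most $d$. We define $Z\subset N\times M$ by $Z(y)=\sigma(\cS_y)$. The aim of the section is the following result.

\begin{theo}\label{thm:bij}
The set $Z$ and the formula $\psi(a)(y)=\Phi(a_y)(y)$ define a reduced finite comorphism of order $r$. It is the only reduced finite comorphism that induces $\Phi$.
\end{theo}

Theorem~\ref{thm:sub} describes $\Phi$ at one point of $N$ at a time, and the task is to control the dependence on that point. Two phenomena must be excluded. A new point of $Z(y)$ might appear far from the others, with an infinitely flat coefficient. Or the points might collide in so irregular a way that they satisfy no smooth equation. Both happen for general linear maps $\cA\to\cB$ given by jets at finitely many points. The first is ruled out by the copy of $\mathfrak{sl}_2$ contained in the Lie algebra (\ref{eq:witt}), and the second by the finite generation of certain of its subalgebras.

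\begin{prop}\label{prop:point}
Let $y\in N$ and $a\in\cA$.
\begin{itemize}
\item[\rm(i)] The vector $\Phi(a)(y)$ depends only on the $r$-jets of $a$ on $Z(y)$. The map $\Phi$ is continuous for the $\Ci$ topologies.
\item[\rm(ii)] If the anchor of $\Phi(a)$ vanishes at $y$, then $\hat a$ vanishes on $Z(y)$. Inequality (\ref{eq:rank}) holds, and in particular $\#Z(y)\le d$.
\item[\rm(iii)] If $a$ vanishes near $Z(y)$, then $j^1_y\Phi(a)=0$.
\end{itemize}
\end{prop}

\begin{proof}
The first claim of (i) is Theorem~\ref{thm:sub}(a). It shows that all the maps $a\mapsto\Phi(a)(y)$ are continuous. Hence the graph of $\Phi$ is closed, and $\Phi$ is continuous because $\cA$ and $\cB$ are Fr\'echet spaces.

If $\hat b(y)=0$ and $b'(y)=0$, then $[b,b'](y)=0$. A section $a$ as in (ii) therefore normalizes $\cS_y$, and Theorem~\ref{thm:sub}(b) applies. Consequently the surjection $\cA\to\bigoplus_{x\in Z(y)}\rho(A_x)$ factors through a subspace of $\rho(B_y)$, which gives (\ref{eq:rank}).

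The subalgebra $\cS^1_y=\{a:j^1_y\Phi(a)=0\}$ has finite codimension and is normalized by $\cS_y$. By Theorem~\ref{thm:sub}(b), the anchors of all elements of $\cS_y$ vanish on $\sigma(\cS^1_y)$. As $A$ is strongly nonsingular, this forces $\sigma(\cS^1_y)\subset Z(y)$. Now (iii) follows from Theorem~\ref{thm:sub}(a).
\end{proof}

The proof of closedness in the next proposition is an infinitesimal form of Thurston's stability argument \cite{Th}.

\begin{prop}\label{prop:closed}
The set $Z$ is closed, and its projection to $N$ is proper and open.
\end{prop}

\begin{proof}
Suppose that $(y_k,x_k)\in Z$ converges to $(y_0,x_0)\notin Z$. Take an adapted chart which is a ball centered at $x_0$ and is disjoint from $Z(y_0)$. Choose in it $d+1$ disjoint closed concentric shells. Since $\#Z(y_k)\le d$, we can pass to a subsequence such that one fixed shell misses all the $Z(y_k)$. Let $\chi\in\Ci(M)$ be equal to $1$ on the ball enclosed by this shell and to $0$ beyond the shell. Put
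$$u_i=\chi\,t_1^i\,e,\qquad b_i=\Phi(u_i)\qquad(i=0,1,2).$$
By (\ref{eq:witt}), the relations
$$u_0=[u_0,u_1],\qquad 2u_1=[u_0,u_2],\qquad u_2=[u_1,u_2]$$
hold off the shell. By Proposition~\ref{prop:point}(i), the $b_i$ satisfy the same relations at each point $y_k$. Trivialize $B$ near $y_0$ and put $\mu_k=\max_i|b_i(y_k)|$. Equation (\ref{eq:E}) gives
$$\mu_k\le2\mu_k\max_i\|E(b_i)(y_k)\|.$$
By Proposition~\ref{prop:point}(iii) we have $E(b_i)(y_0)=0$. Hence $\mu_k=0$ for large $k$. Proposition~\ref{prop:point}(ii) then gives $\hat u_0(x_k)=0$, which is false for $x_k$ near $x_0$. So $Z$ is closed.

Let $C\subset N$ be compact. By continuity of $\Phi$, the supremum of $|\Phi(a)|$ on $C$ is bounded by a multiple of a $C^s$-norm of $a$ on some compact set $C'\subset M$. Thus $Z(y)\subset C'$ for $y\in C$, and the projection is proper.

Finally, let $(y,x)\in Z$ and let $U$ be a neighborhood of $x$. Some section $a$ supported in $U$ has $\Phi(a)(y)\ne0$. Then $\Phi(a)(y')\neq0$ for $y'$ near $y$, so $Z(y')$ meets $U$. Hence the projection is open.
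\end{proof}

\begin{prop}\label{prop:flow}
For $a\in\cA$, the local flow of the vector field $\xi_a=(\widehat{\Phi(a)},\hat a)$ preserves $Z$.
\end{prop}

\begin{proof}
Let $(y_\tau,x_\tau)$ be a compact piece of an integral curve. By Propositions~\ref{prop:point} and~\ref{prop:closed} we can cut off $a$ without changing $\xi_a$ near this piece, so we assume that $a$ has compact support. The derivation $[a,-]$ then generates a flow of vector bundle automorphisms of $A$ covering the flow $\phi_\tau$ of $\hat a$. This flow carries $b\in\cA$ to a smooth curve $b_\tau$ with
$$\partial_\tau b_\tau+[a,b_\tau]=0,\qquad\supp b_\tau=\phi_\tau(\supp b).$$
Since $\Phi$ is continuous, $\partial_\tau\Phi(b_\tau)+[\Phi(a),\Phi(b_\tau)]=0$. Along $y_\tau$ this is a homogeneous linear ordinary differential equation for $\Phi(b_\tau)(y_\tau)$. So this vector is zero for all $\tau$ or for none. Hence $Z(y_\tau)=\phi_\tau(Z(y_0))$.
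\end{proof}

We come to the preparation theorem.

\begin{theo}\label{thm:prep}
The set $Z$ is a finite correspondence.
\end{theo}

Its proof starts with a reduction to one variable, which will be used again in Section 5. Let $(y_0,x_0)\in Z$. Take an adapted chart around $x_0$ that contains no other point of $Z(y_0)$, and a function $\chi$ with compact support in this chart which equals $1$ on an open neighborhood $U$ of $x_0$. As $Z$ is closed, $y_0$ has a neighborhood $V$ such that $Z(y)\cap\supp\chi\subset U$ for all $y\in V$. We also assume that $B$ is trivial over $V$. Let $t$ be one of the coordinates, and define
$$\Lambda:\R[T]\to\Ci(V,\R^d),\qquad\Lambda(f)=\Phi(\chi f(t)e)|_V.$$
Equations (\ref{eq:witt}) and (\ref{eq:E}) and Proposition~\ref{prop:point} give the following properties, for $y\in V$.
\begin{itemize}
\item[($\Lambda$1)] $\Lambda(fg'-gf')=E(\Lambda g)\Lambda f-E(\Lambda f)\Lambda g$.
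\item[($\Lambda$2)] If $(T-t(x))^{2d}$ divides $f$ for every $x\in Z(y)\cap U$, then $\Lambda(f)(y)=0$.
\item[($\Lambda$3)] If $\Lambda(f)(y)=0$, then $f(t(x))=0$ for every $x\in Z(y)\cap U$.
\end{itemize}
We must show that the function $t(x)$ on $Z\cap(V\times U)$ is integral over $\Ci(V)$. Integrality can be tested on valuation rings, and there the first two properties have the following consequence.

\begin{lem}\label{lem:val}
Let $\cO\supset\Q$ be a valuation ring of a field $\K$. Let $\lambda:\K[T]\to\K^d$ and $\varepsilon:\K[T]\to\operatorname{Mat}_d(\K)$ be $\K$-linear maps whose values on $\cO[T]$ have entries in $\cO$, and suppose that
$$\lambda(fg'-gf')=\varepsilon(g)\lambda(f)-\varepsilon(f)\lambda(g)$$
for all $f,g$. If $\lambda$ vanishes on the ideal generated by a finite product $\prod_j(T-\tau_j)$, with $\tau_j\in\K$, then $\lambda(f)=0$ for some monic $f\in\cO[T]$.
\end{lem}

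\begin{proof}
Let $\fm$ be the maximal ideal of $\cO$. Put
$$f=T^2\prod_{\tau_j\in\cO}(T-\tau_j),\qquad w=\prod_{\tau_j\notin\cO}(1-\tau_j^{-1}T).$$
Then $f\in\cO[T]$ is monic of some degree $D\ge2$, and $w\in1+\fm[T]$. Let $\fa\subset\cO$ be the ideal generated by the entries of all the vectors $v_k=\lambda(fT^k)$, $k\ge0$. Since $\lambda(fwT^k)=0$, each $v_k$ is a combination of $v_{k+1},v_{k+2},\dots$ with coefficients in $\fm$. Hence $\fa=\fm\fa$.

On the other hand, for $k\ge1$ the identity applied to $f$ and $g=fT^k$ reads
$$k\,\lambda(f\cdot fT^{k-1})=\varepsilon(fT^k)\,v_0-\varepsilon(f)\,v_k.$$
The polynomial $fT^{k-1}$ is monic of degree $D+k-1>k$, and $k$ is invertible in $\cO$. So the entries of $v_{D+k-1}$ lie in the ideal generated by the entries of the $v_j$ with $j<D+k-1$. By induction, $\fa$ is generated by the entries of $v_0,\dots,v_{D-1}$. Nakayama's lemma now gives $\fa=0$, and in particular $\lambda(f)=0$.
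\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prep}]
In view of Proposition~\ref{prop:closed}, it remains to find the equations (\ref{eq:monic}). Put $W=Z\cap(V\times U)$ and define $\theta:W\to\R$ by $\theta(y,x)=t(x)$. Suppose that, for every monic $P\in\Ci(V)[T]$, the set
$$W_P=\{(y,x)\in W:P(y,t(x))\ne0\}$$
is nonempty. Since $W_P\cap W_{Q}=W_{PQ}$, some ultrafilter on the set $W$ contains all the $W_P$. Let $\K$ be the corresponding ultrapower of $\R$. This is the field of all real functions on $W$, two functions being identified if they agree on a member of the ultrafilter.

Let $R$ be the image of $\Ci(V)$ in $\K$, and let $\theta^*$ be the class of $\theta$. By construction, $\theta^*$ is not integral over $R$. The integral closure of a subring of a field is the intersection of the valuation rings of the field that contain it \cite[Corollary 5.22]{AM}. So there is a valuation ring $\cO$ of $\K$ with $R\subset\cO$ and $\theta^*\notin\cO$.

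Define $\K$-linear maps $\lambda$ and $\varepsilon$ on $\K[T]$ by letting $\lambda(T^k)$ and $\varepsilon(T^k)$ be the classes of $\Lambda(T^k)$ and $E(\Lambda(T^k))$. These classes have entries in $R\subset\cO$. The identity required in Lemma~\ref{lem:val} is bilinear, so it follows from ($\Lambda$1).

Any $f\in\K[T]$ is represented by a family of real polynomials $f_{(y,x)}$, $(y,x)\in W$, of bounded degree, and $\lambda(f)$ is the class of
$$(y,x)\mapsto\Lambda(f_{(y,x)})(y).$$
For each $(y,x)\in W$, list the values of $t$ on the nonempty set $Z(y)\cap U$ as $\tau_1,\dots,\tau_d$, with repetitions if necessary. This defines elements $\tau_j^*\in\K$. By ($\Lambda$2), $\lambda$ vanishes on all multiples of $\prod_j(T-\tau_j^*)^{2d}$. By ($\Lambda$3), $\lambda(f)=0$ implies $f(\theta^*)=0$.

Lemma~\ref{lem:val} therefore yields a monic $f\in\cO[T]$ with $f(\theta^*)=0$. Valuation rings are integrally closed, so $\theta^*\in\cO$, a contradiction. Thus some $W_P$ is empty. Since $t$ was any one of the coordinates, this proves (\ref{eq:monic}).
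\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bij}]
A family $a\in\cA_N$ is a smooth map $N\to\cA$, and $\Phi$ is continuous and linear. Hence $(y',y)\mapsto\Phi(a_{y'})(y)$ is smooth, and so is its restriction $\psi(a)$ to the diagonal. The map $\psi$ is $\Ci(N)$-linear, and it vanishes on $\cN^r_Z$ by Proposition~\ref{prop:point}(i).

At a point $(y,x)$, the vector field $\xi_a$ agrees with the vector field attached to the constant family $a_y$. So (C1) follows from Proposition~\ref{prop:flow}. The derivative of $\psi(a)$ at $y$ is the sum of the derivative of the section $\Phi(a_y)$ and of the derivative in the parameter. Therefore
$$[\psi(a),\psi(b)](y)=[\Phi(a_y),\Phi(b_y)](y)+\psi(X_ab)(y)-\psi(X_ba)(y),$$
which is (C2). By Theorem~\ref{thm:prep}, $(Z,\psi)$ is a finite comorphism. It is reduced by the definition of $Z$.

Let $(Z',\psi')$ be any reduced finite comorphism inducing $\Phi$. For $a\in\cA_N$ and $y\in N$, Hadamard's lemma writes $a-a_y$ as a finite sum $\sum f_ib_i$, with $b_i\in\cA_N$, $f_i\in\Ci(N)$ and $f_i(y)=0$. Hence $\psi'(a)(y)=\Phi(a_y)(y)$, so $\psi'=\psi$. As $(Z',\psi')$ is reduced, $Z'\subset Z$. If $(y,x)\notin Z'$, choose a neighborhood $V\times U$ of $(y,x)$ disjoint from $Z'$, and a function $f$ supported in $V$ with $f(y)=1$. For every $a\in\cA$ supported in $U$ we have $\Phi(a)(y)=\psi'(fa)(y)=0$. Thus $(y,x)\notin Z$, and $Z'=Z$.
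\end{proof}

\begin{cor}\label{cor:fg}
The $\Ci(N)$-module spanned by $\Phi(\cA)$ is closed under brackets and locally finitely generated. In particular, every action of $\cA$ on a manifold generates a singular foliation in the sense of Androulidakis and Skandalis \cite{AS}.
\end{cor}

\begin{proof}
The Leibniz rule gives the first claim. With the notation of Lemma~\ref{lem:div}, we have $\Phi(a)|_V=\sum_kc_k\Phi(a_k)|_V$.
\end{proof}

\begin{cor}\label{cor:onto}
If $N$ is connected and $\Phi\ne0$, then $Z(y)\neq\emptyset$ for all $y$. Sections of $A$ whose anchors are pointwise independent are then sent to sections of $B$ whose anchors are pointwise independent.
\end{cor}

\begin{proof}
The projection of $Z$ is nonempty, open and closed. Now apply Proposition~\ref{prop:point}(ii) to linear combinations of the given sections.
\end{proof}

For instance, if $M$ carries a nowhere zero vector field, then $\fX(M)$ acts nontrivially on no closed connected manifold of nonzero Euler characteristic, whatever its dimension.

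\begin{rem}
The order $2d-1$ is optimal for $d\ge2$. Indeed, over a one-dimensional manifold there are natural bundles with fiber of dimension $d-1$ and of order $2d-1$ \cite{ET}.
\end{rem}

\section{Homomorphisms of Lie algebras of Lie algebroids -- the unbranched case}

We keep the preceding notation. The function $y\mapsto\#Z(y)$ is bounded, and it is lower semicontinuous because the projection of $Z$ is open. Hence the set $N^\circ$ of points near which it is constant is open and dense.

\begin{theo}\label{thm:unbr}
Each point of $N^\circ$ has a neighborhood $V$ over which $Z$ is the disjoint union of the graphs of smooth maps $\varphi_1,\dots,\varphi_k:V\to M$, and
$$\Phi(a)|_V=\sum_{\nu=1}^k\psi_\nu(j^ra\circ\varphi_\nu),$$
where the $(\varphi_\nu,\psi_\nu)$ are comorphisms from $J^rA$ to $B|_V$. The $k$ summands are homomorphisms with pairwise commuting images.

If $N$ is connected, $\Phi\neq0$, and $\rk\rho_y<2\rk\rho_x$ for all $x\in M$ and $y\in N$, then this holds with $V=N$ and $k=1$.
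\end{theo}

If $A$ is transitive, compatibility with the anchors makes each $\varphi_\nu$ a submersion.

The difficulty is the smoothness of the $\varphi_\nu$. A continuous root of a smooth monic polynomial need not be smooth. Nor does the implicit function theorem apply to $\Phi$, since the order of the jet on which $\Phi(a)(y)$ depends can jump, and the distributions $f\mapsto f(x+\epsilon)$ and $f\mapsto f(x)+\epsilon f'(x)$ agree to first order in $\epsilon$. We use instead the following two results.

{\it Joris' theorem} \cite{Jo}: if $f$ is a real function on a manifold such that $f^2$ and $f^3$ are smooth, then $f$ is smooth.

{\it Swan's theorem} \cite[\S2]{Sw}: let $S_0\subset S$ be an integral extension of commutative rings which induces a bijection of spectra and isomorphisms of all residue fields. Then every element of $S$ lies in a subring obtained from $S_0$ by finitely many extensions of the form $S'\subset S'[b]$, with $b^2,b^3\in S'$.

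The algebraic content of the next lemma is the subintegrality criterion of Roberts and Singh \cite{RS}. We include a proof.

\begin{lem}\label{lem:joris}
Let $\theta,c_1,\dots,c_r$ be real functions on a manifold $V$, and put $c_0=1$. If
$$\gamma_k=\sum_{j=0}^{\min(k,r)}\binom kjc_j\,\theta^{k-j}$$
is smooth for every $k\ge0$, then $\theta$ is smooth.
\end{lem}

\begin{proof}
Let $S$ be the ring of symmetric polynomials in $z_1,\dots,z_r$ over $\Q$, and put $p_k=\sum_iz_i^k$. Let $\kappa$ be the ring homomorphism from $S$ to the real functions on $V$ that sends the $j$-th elementary symmetric polynomial to $c_j/j!$. As formal series in $s$, we have $\sum_k\gamma_ks^k/k!=e^{\theta s}\sum_jc_js^j/j!$, and hence
$$\log\sum_k\gamma_k\frac{s^k}{k!}=\theta s+\sum_{k\ge1}(-1)^{k-1}\kappa(p_k)\frac{s^k}k.$$
Thus $\theta+\kappa(p_1)$ is smooth, and $\kappa$ maps $S_0=\Q[p_2,p_3,\dots]$ into $\Ci(V)$.

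Over an algebraically closed field of characteristic zero, the numbers $p_k(z)$, $k\ge2$, determine the unordered tuple $z$. Indeed, they determine the rational function $\sum_iz_i^2/(1-z_is)$, whose poles and residues give the nonzero $z_i$ and their multiplicities. In particular these $p_k$ vanish simultaneously only at $z=0$, so the graded ring $S$ is a finite $S_0$-module. The map $\operatorname{Spec}S\to\operatorname{Spec}S_0$ is therefore surjective. Being injective on geometric points, it is injective, and its residue field extensions are purely inseparable, hence trivial.

Swan's theorem thus applies to $S_0\subset S$. Using Joris' theorem at each step $S'\subset S'[b]$, we get $\kappa(S)\subset\Ci(V)$. So $\kappa(p_1)$ is smooth, and so is $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unbr}]
Let $y_0\in N^\circ$ and $Z(y_0)=\{x_1,\dots,x_k\}$. Choose disjoint adapted charts around the $x_\nu$, with cutoff functions $\chi_\nu$ equal to $1$ on open neighborhoods $U_\nu$ of $x_\nu$. For $y$ in a small neighborhood $V$ of $y_0$, the set $Z(y)$ has $k$ points and meets each $U_\nu$. So it consists of exactly one point $\varphi_\nu(y)$ in each $U_\nu$.

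Fix $\nu$ and a coordinate $t$, put $\theta=t\circ\varphi_\nu$, and consider the map $\Lambda$ of Section 4. By ($\Lambda$3), we can shrink $V$ so that some component $\Lambda_i(1)$ of $\Lambda(1)$ has no zeros. Put $\ell_y(f)=\Lambda_i(f)(y)/\Lambda_i(1)(y)$ and $c_j(y)=\ell_y((T-\theta(y))^j)$. Then $c_0=1$, and $c_j=0$ for $j>r$ by ($\Lambda$2). By the binomial formula, the functions $\gamma_m$ of Lemma~\ref{lem:joris} are the smooth functions $y\mapsto\ell_y(T^m)$. Hence $\theta$ is smooth. This holds for all coordinates, so $\varphi_\nu$ is smooth.

Put $\Phi_\nu(a)=\Phi(\chi_\nu a)|_V$. By Proposition~\ref{prop:point}(i), the $\Phi_\nu$ are homomorphisms whose sum is $\Phi|_V$. Their images commute because the $\chi_\nu$ have disjoint supports. The formula
$$\psi_\nu(j^r_{\varphi_\nu(y)}a)=\Phi_\nu(a)(y)$$
defines a fiberwise linear map $\varphi_\nu^*J^rA\to B|_V$. It is smooth, since it sends the generating sections $j^ra\circ\varphi_\nu$ to smooth sections. Proposition~\ref{prop:flow}, applied to $\chi_\nu a$, shows that it is compatible with the anchors. It preserves the brackets of the generators $j^ra$, so it is a comorphism.

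Under the hypotheses of the last assertion, Corollary~\ref{cor:onto} and Inequality (\ref{eq:rank}) give $\#Z(y)=1$ for all $y$. The local comorphisms are then determined by $\Phi$, so they glue.
\end{proof}

Theorem~\ref{thm:main} is the combination of Theorems~\ref{thm:bij} and~\ref{thm:unbr} with Propositions~\ref{prop:point} and~\ref{prop:closed}.

\section{Homomorphisms of Lie algebras of Atiyah algebroids}

Let now $A=TP/G$ be the Atiyah algebroid of a principal bundle over a connected manifold $M$ of dimension $n\ge1$. The structure group $G$ is arbitrary, and we denote its Lie algebra by $\fg$. Inequality (\ref{eq:rank}) gives $n\cdot\#Z(y)\le\dim N$. In particular, there are no collisions if $\dim N<2n$.

The Lie algebroid $J^rA$ is the Atiyah algebroid of the $r$-th principal prolongation $W^rP$ of $P$ \cite{KMS}. Let $Q^r$ be the universal cover of a component of $W^rP$. It is again a principal bundle over $M$, with a possibly disconnected structure group $H^r$, and it has the same Atiyah algebroid \cite{Mac}. So each $a\in\cA$ defines through $j^ra$ an invariant vector field $\tilde a$ on $Q^r$. In this way $\cA$ acts on every associated bundle $Q^r\times_{H^r}Y$.

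\begin{theo}\label{thm:assoc}
Let $N$ be closed and connected, with $1\le\dim N<2n$, and put $r=2\dim N-1$. For every nonzero homomorphism $\Phi:\cA\to\fX(N)$ there are a closed smooth $H^r$-manifold $Y$ and a diffeomorphism $N\simeq Q^r\times_{H^r}Y$ that identifies $\Phi$ with the action just described.
\end{theo}

\begin{proof}
By Theorem~\ref{thm:unbr}, $\Phi(a)=\psi(j^ra\circ\varphi)$ for a comorphism $(\varphi,\psi)$. The map $\varphi$ is a submersion. It is surjective, as $N$ is closed and $M$ is connected. The vector fields $(\tilde a,\Phi(a))$ are tangent to the fiber product $Q^r\times_MN$ and form a Lie algebra. At $(q,y)$, the vector $\tilde a(q)$ is arbitrary, and it determines $j^r_{\varphi(y)}a$, hence also $\Phi(a)(y)$. These vector fields therefore span a flat $H^r$-invariant connection on the bundle $Q^r\times_MN\to Q^r$.

This bundle has compact fibers and a simply connected base. So the connection trivializes it as $Q^r\times Y$, where $Y$ is the manifold of leaves. By invariance, $H^r$ acts smoothly on $Y$ and diagonally on $Q^r\times Y$. Taking the quotient by $H^r$ gives the result.
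\end{proof}

Let us finally return to the divergence term that was found for isomorphisms in \cite{GKP}. Fix a divergence on $M$, that is, a linear map $\dv:\fX(M)\to\Ci(M)$ with
$$\dv(fX)=f\dv X+X(f),\qquad\dv[X,X']=X(\dv X')-X'(\dv X).$$
The homomorphisms $j^r:\cA\to\Gamma(J^rA)$ show that maps between Lie algebras of Atiyah algebroids can have arbitrarily high order, even over the same base. If the target has a compact structure group, the divergence is the only term of positive order that survives.

\begin{theo}\label{thm:compact}
Let $B$ be the Atiyah algebroid of a principal bundle with compact structure group over a connected manifold $N$, with $\dim N\le n$. The nonzero homomorphisms $\Phi:\cA\to\cB$ are exactly the maps
$$\Phi(a)=\Phi_0(a)+((\dv\hat a)\circ\varphi)\,c,$$
where $\Phi_0$ is induced by a comorphism from $A$ to $B$ over a local diffeomorphism $\varphi:N\to M$, and $c\in\cB$ is a section with zero anchor that commutes with $\Phi_0(\cA)$.
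\end{theo}

\begin{proof}
Let $\Phi\ne0$. By Theorem~\ref{thm:unbr}, $\Phi(a)=\psi(j^ra\circ\varphi)$, where $\varphi$ is a submersion and hence a local diffeomorphism. We work locally and use $\varphi$ to identify $N$ with $M$. At a point $x$, the map $\psi$ restricts to a homomorphism from the Lie algebra $\mathfrak j=\{j^r_xa:\hat a(x)=0\}$ to the isotropy algebra of $B$, which is compact. In a compact Lie algebra no adjoint operator has a nonzero real eigenvalue. So $\psi$ kills every element of $\mathfrak j$ that is an eigenvector, with nonzero real eigenvalue, of an adjoint operator of $\mathfrak j$.

Choose coordinates centered at $x$ and a local trivialization of $P$. The Euler vector field acts diagonally on $\mathfrak j$, with nonnegative integer eigenvalues and with kernel $\mathfrak{gl}_n\oplus\fg$. Hence $\psi$ kills the other eigenspaces. It also kills the off-diagonal matrix units of $\mathfrak{gl}_n$, and therefore $\mathfrak{sl}_n$. If $f(x)=0$, the component of $j^r_x(fa)$ in $\mathfrak{gl}_n\oplus\fg$ is the linear vector field $d_xf\otimes\hat a(x)$, whose trace is $\hat a(f)(x)$. Consequently there is a unique section $c$ of $\ker\rho\subset B$ such that
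\begin{equation}\label{eq:c}
\Phi(fa)-f\Phi(a)=\hat a(f)\,c
\end{equation}
for all $f$ and $a$. This equation shows that $c$ is smooth and globally defined on $N$.

Write (\ref{eq:c}) for $f$ and $b$, and apply $[\Phi(a),-]$. By (\ref{eq:c}) again, the left side becomes $\big(\hat b(\hat a(f))+[\hat a,\hat b](f)\big)c=\hat a(\hat b(f))c$. The right side becomes $\hat a(\hat b(f))c+\hat b(f)[\Phi(a),c]$. Hence $[\Phi(a),c]=0$.

The map $\Phi_0(a)=\Phi(a)-(\dv\hat a)c$ is $\Ci(M)$-linear by (\ref{eq:c}). It is compatible with the anchors, and its image commutes with $c$. These properties and the cocycle identity for $\dv$ give
$$[\Phi(a),\Phi(b)]-\Phi[a,b]=[\Phi_0(a),\Phi_0(b)]-\Phi_0[a,b].$$
So $\Phi_0$ is induced by a comorphism. The same identity proves the converse.
\end{proof}

\end{document}
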